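\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{N}

\begin{document}
\title[Orders generated by powers]{On Orders Generated by Powers of Integral Elements: A Short Proof of Nguyen's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns a theorem of Khoa D.~Nguyen \cite{Nguyen}. Let $\cO$ be an integrally closed domain of characteristic zero, finitely generated over $\Z$, and let $q$ and $r$ be integral over $\cO$ with no positive power in $\cO$. The theorem gives a uniform bound for the number of pairs $(m,n)$ that satisfy $\cO[q^m]=\cO[r^n]$ and lie outside three explicit families. We give a short proof, using one unit equation and a double count over the Galois group. The resulting bound is $5\exp(18^9(\rho+3))$, where $\rho$ is the rank of a unit group. Unlike the original bound, it involves neither the degrees of $q$ and $r$ nor the number of roots of unity in $\cO$.
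\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We write $\N=\{1,2,\ldots\}$, and a \emph{power} always has its exponent in $\N$. Bell and Hare \cite{BellHare} asked when powers of algebraic integers generate the same ring. They considered $q$ and $r$ of ``full rank'', a multiplicative independence condition on the conjugates, and obtained the following:
\begin{itemize}
\item[(i)] For each $n$, only finitely many $m$ satisfy $\Z[q^m]=\Z[q^n]$.
\item[(ii)] Only finitely many $n$ satisfy $\Z[q^n]=\Z[r^n]$, unless $q$ and $r$ are related in an explicit way.
\end{itemize}
Nguyen \cite[Theorem~1.4]{Nguyen} let both exponents vary, allowed much more general base rings, and bounded the number of solutions uniformly. Bell and Nguyen \cite{BellNguyen} later adapted the strategy to positive characteristic. The proof in \cite{Nguyen} is the only one known to us, and our aim is to give a simpler one.

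\emph{In all that follows, $\cO$ is an integrally closed domain of characteristic zero, finitely generated as a $\Z$-algebra, and $K$ is its fraction field. The elements $q,r\in\bar K$ are integral over $\cO$.}

\begin{definition}\label{def:rho}
Let $\rho=\rho(\cO,q,r)$ be the largest rank of the unit groups $\cO[q,r,\sigma(q),\sigma(r)]^*$, where $\sigma$ runs through the $K$-embeddings of $K(q,r)$ into $\bar K$.
\end{definition}

\begin{remark}\label{rem:d}
These groups are finitely generated by Roquette's theorem \cite{Roquette}, so $\rho$ is finite. The parameter $d(\cO,q,r)$ of \cite{Nguyen} is the largest among the degrees of $q$ and $r$ over $K$, the number of roots of unity in $K$, and the ranks of $\cO[\sigma(q),\sigma(r),\sigma'(q),\sigma'(r)]^*$ for $K$-embeddings $\sigma,\sigma'$ of $K(q,r)$. Taking $\sigma'$ to be the identity shows that $\rho\leq d(\cO,q,r)$.
\end{remark}

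The three families of obvious solutions of $\cO[q^m]=\cO[r^n]$ are:
\begin{align*}
\cA&:=\{(m,n)\in\N^2:\ q^m/r^n\in\cO^*\},\\
\cB&:=\{(m,n)\in\N^2:\ [K(r^n):K]=2\ \text{and}\ q^m/\overline{r^n}\in\cO^*\},\\
\cC&:=\{(m,n)\in\N^2:\ q^mr^n\in\cO^*\}.
\end{align*}
Here $\bar y$ is the other conjugate of an element $y$ of degree $2$ over $K$. In \cite{Nguyen}, the set $\cC$ is declared empty unless $q$ and $r$ have norms in $\cO^*$. This gives the same set, since $q^mr^n\in\cO^*$ makes $q^{-1}$ and $r^{-1}$ integral over $\cO$. The remaining solutions form the set
$$\cE:=\{(m,n)\in\N^2:\ \cO[q^m]=\cO[r^n]\}\setminus(\cA\cup\cB\cup\cC).$$

\begin{theorem}\label{thm:main}
If no power of $q$ and no power of $r$ lies in $\cO$, then
$$|\cE|\leq 5\exp\left(18^9(\rho+3)\right).$$
\end{theorem}

Nguyen's theorem states that, under the same hypothesis, $|\cE|$ is at most an effectively computable function of $d=d(\cO,q,r)$. By Remark~\ref{rem:d}, it follows from Theorem~\ref{thm:main}, with the function $5\exp(18^9(d+3))$. Over number fields we obtain:

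\begin{corollary}\label{cor:S}
Suppose in Theorem~\ref{thm:main} that $\cO$ is the ring of $S$-integers of a number field $K$, where $S$ is finite and includes the archimedean places. Put $D=[K(q,r):K]$. Then $|\cE|\leq 5\exp(18^9(D^2|S|+2))$.
\end{corollary}
\begin{proof}
The field $K(q,r,\sigma(q),\sigma(r))$ has at most $D^2|S|$ places above $S$, so the $S$-unit theorem gives $\rho\leq D^2|S|-1$.
\end{proof}

Like the original proof, ours rests on the theorem of Evertse, Schlickewei and Schmidt \cite{ESS}. We also keep several ideas from \cite[Section~4]{Nguyen}. One is the three-term unit equation attached to an automorphism, together with the description of its degenerate solutions; the underlying relation \eqref{eq:unit} goes back to Gy\H{o}ry and Evertse \cite{Gyory,EG}. The others are to ask whether certain subgroups cover the Galois group, to use the identity $(q^m/r^n)(q^mr^n)=q^{2m}$, and to note that the norm of $r^n$ divides $q^mr^n$ when this product lies in $K$.

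The saving is in the rest of the argument. In \cite{Nguyen}, one first bounds the exponents $Q,R$ at which the fields $K(q^m)$, $K(r^n)$ become smallest, and proves two special cases with the theorem of Beukers and Schlickewei \cite{BS}. One then works in residue classes modulo $Q$ and $R$, applies Scorza's theorem on unions of three subgroups, and follows each type of degenerate solution through a case analysis. Three observations replace these steps:
\begin{itemize}
\item[(a)] If $q^m/r^n$ or $q^mr^n$ lies in $K$, then $(m,n)\notin\cE$ for purely algebraic reasons.
\item[(b)] Each pair in $\cE$ gives a nondegenerate solution for at least a quarter of the Galois group, because only \emph{two} proper subgroups have to be avoided.
\item[(c)] A single automorphism shows that $m$ and $n$ determine each other, once boundedly many pairs are set aside.
\end{itemize}

Section~\ref{sec:prelim} proves (a) and a counting fact about groups, and states the result needed from \cite{ESS}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:last} comments on the bound. No result of \cite{Nguyen} is assumed.

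\section{Preliminary Results}\label{sec:prelim}
\subsection{Generators whose ratio or product lies in $K$}

\begin{proposition}\label{prop:algebra}
Let $x,y\in\bar K$ be integral over $\cO$, with $\cO[x]=\cO[y]$ and $e:=[K(y):K]\geq2$.
\begin{itemize}
\item[(a)] If $x/y\in K$, then $x/y\in\cO^*$.
\item[(b)] If $xy\in K$, then $x/\bar y\in\cO^*$ when $e=2$, and $xy\in\cO^*$ when $e\geq3$.
\end{itemize}
\end{proposition}
\begin{proof}
Since $\cO$ is integrally closed, the minimal polynomial $X^e+\cdots+a_1X+a_0$ of $y$ over $K$ lies in $\cO[X]$. Hence the coordinates of $x\in\cO[y]$ in the $K$-basis $1,y,\ldots,y^{e-1}$ of $K(y)$ lie in $\cO$.

In (a), one of these coordinates is $x/y$. So $x/y\in\cO$, and $y/x\in\cO$ by symmetry.

In (b), put $c=xy\in\cO$, and let $\Norm$ be the norm from $K(x)=K(y)$ to $K$. Then
$$x=\frac cy=-\frac{c}{a_0}\left(y^{e-1}+\cdots+a_1\right)\quad\text{and}\quad a_0=\pm\Norm(y).$$
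So $c/\Norm(y)\in\cO$, and $c/\Norm(x)\in\cO$ by symmetry. From $\Norm(x)\Norm(y)=c^e$ we get
$$\frac{c}{\Norm(x)}\cdot\frac{c}{\Norm(y)}\cdot c^{e-2}=1.$$
All three factors lie in $\cO$, so all are units. For $e\geq3$ this gives $c\in\cO^*$. For $e=2$ it gives $x/\bar y=c/\Norm(y)\in\cO^*$.
\end{proof}

\subsection{Unions of two subgroups}
The next fact is standard.

\begin{lemma}\label{lem:quarter}
If $H_1$ and $H_2$ are proper subgroups of a finite group $G$, then at least $|G|/4$ elements of $G$ lie outside $H_1\cup H_2$.
\end{lemma}
\begin{proof}
Let $i,j\geq2$ be the indices of $H_1,H_2$. The index of $H_1\cap H_2$ is at most $ij$. So the proportion of elements outside the union is at least
$1-\frac1i-\frac1j+\frac1{ij}=(1-\frac1i)(1-\frac1j)\geq\frac14$.
\end{proof}

\subsection{The unit equation}
A solution of
\begin{equation}\label{eq:ESS}
X_1+X_2-X_3=1
\end{equation}
is \emph{nondegenerate} if no nonempty subsum of the left side is zero. Since $\bar K$ is algebraically closed of characteristic zero, \cite[Theorem~1.1]{ESS} with three variables gives:

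\begin{theorem}[Evertse--Schlickewei--Schmidt]\label{thm:ESS}
A subgroup of $(\bar K^*)^3$ of finite rank $s$ contains at most $\exp(18^9(s+1))$ nondegenerate solutions of \eqref{eq:ESS}.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Notation and two lemmas}
Assume the hypothesis of Theorem~\ref{thm:main}. As $\cO$ is integrally closed, no power of $q$ or $r$ lies in $K$. Let $L\subset\bar K$ be a finite Galois extension of $K$ containing $q$ and $r$. Put $G=\Gal(L/K)$ and $C=\exp(18^9(\rho+3))$. For $z\in L^*$, define
$$T(z):=\{\sigma\in G:\ \sigma(z)/z\ \text{is a root of unity}\}.$$
This is the set of $\sigma$ that fix some power of $z$, so it is a subgroup of $G$. If $T(z)=G$, then one power of $z$ is fixed by all of $G$. Thus $T(z)$ is proper whenever no power of $z$ lies in $K$.

For $\sigma\in G$, write $\alpha_\sigma=\sigma(q)/q$ and $\beta_\sigma=\sigma(r)/r$. We say that $\sigma$ \emph{separates} $(m,n)$ if it fixes neither $q^m/r^n$ nor $q^mr^n$. Equivalently,
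$$\alpha_\sigma^m\neq\beta_\sigma^{n}\quad\text{and}\quad\alpha_\sigma^m\neq\beta_\sigma^{-n}.$$

\begin{lemma}\label{lem:few}
Fix $\sigma\in G$. As $(m,n)$ runs through the pairs in $\cE$ separated by $\sigma$, the point $(\alpha_\sigma^m,\beta_\sigma^n)$ takes at most $C$ values.
\end{lemma}
\begin{proof}
For such a pair, put $x=q^m$, $y=r^n$, $a=\alpha_\sigma^m$ and $b=\beta_\sigma^n$. Each of $x,y$ is a polynomial in the other with coefficients in $\cO$. So $x-\sigma(x)$ and $y-\sigma(y)$ divide each other in the domain $\cO_\sigma:=\cO[q,r,\sigma(q),\sigma(r)]$, that is,
\begin{equation}\label{eq:unit}
x-\sigma(x)=u\,(y-\sigma(y))\quad\text{for some }u\in\cO_\sigma^*.
\end{equation}
Dividing by $x$ and putting $v=uy/x$, we get
$$a+v-vb=1.$$
Thus \eqref{eq:ESS} has the solution
$$(a,v,vb)=(\alpha_\sigma,q^{-1},q^{-1})^m\cdot(1,r,\sigma(r))^n\cdot(1,u,u).$$
It lies in the group generated by $(\alpha_\sigma,q^{-1},q^{-1})$, $(1,r,\sigma(r))$ and all $(1,t,t)$ with $t\in\cO_\sigma^*$. This group is independent of $(m,n)$ and has rank at most $\rho+2$.

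A vanishing subsum would have exactly two terms, and the remaining term would equal $1$. But $a=1$ forces $b=1$, while $v=1$ forces $a=b$, and $-vb=1$ forces $a=-v=b^{-1}$. In each case $a=b^{\pm1}$, which is excluded because $\sigma$ separates $(m,n)$. So the solution is nondegenerate. By Theorem~\ref{thm:ESS} there are at most $C$ possible triples $(a,v,vb)$, and each determines $(a,b)$.
\end{proof}

\begin{lemma}\label{lem:many}
Every $(m,n)\in\cE$ is separated by at least $|G|/4$ elements of $G$ lying outside $T(q)\cap T(r)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:algebra}, neither $q^m/r^n$ nor $q^mr^n$ lies in $K$. Their product is $q^{2m}$, so at least one of them has no power in $K$. Call that one $w$ and the other $z$. Then $T(w)$ and $\Gal(L/K(z))$ are proper subgroups of $G$, and by Lemma~\ref{lem:quarter} at least $|G|/4$ elements $\sigma$ lie in neither. Such a $\sigma$ moves both $w$ and $z$, so it separates $(m,n)$. It lies outside $T(q)\cap T(r)$ because $T(q)\cap T(r)\subseteq T(w)$.
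\end{proof}

\subsection{Counting the pairs}
By Lemma~\ref{lem:quarter} we may fix $\tau\in G$ outside $T(q)\cup T(r)$. Neither $\alpha_\tau$ nor $\beta_\tau$ is a root of unity, so $(\alpha_\tau^m,\beta_\tau^n)$ determines $(m,n)$. By Lemma~\ref{lem:few}, at most $C$ pairs in $\cE$ are separated by $\tau$.

Let $\cE'$ be the set of all other pairs in $\cE$. They satisfy $\alpha_\tau^m=\beta_\tau^{\pm n}$. Since $\alpha_\tau,\beta_\tau$ have infinite order and $m,n$ are positive, \emph{a pair in $\cE'$ is determined by either one of its coordinates}.

Now let $\sigma\in G$ lie outside $T(q)\cap T(r)$. One of $\alpha_\sigma,\beta_\sigma$ has infinite order, so $(\alpha_\sigma^m,\beta_\sigma^n)$ determines the corresponding coordinate of $(m,n)$. By Lemma~\ref{lem:few} again, $\sigma$ separates at most $C$ pairs in $\cE'$. Summing over these $\sigma$ and using Lemma~\ref{lem:many}, we obtain
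$$\frac{|G|}{4}\,|\cE'|\ \leq\sum_{\sigma\notin T(q)\cap T(r)}\bigl|\{(m,n)\in\cE':\ \sigma\ \text{separates}\ (m,n)\}\bigr|\ \leq\ |G|\,C.$$
Hence $|\cE'|\leq4C$ and $|\cE|\leq5C$, which proves Theorem~\ref{thm:main}. \qed

\section{Final remarks}\label{sec:last}
\subsection{Dependence on the rank}
The bound in Theorem~\ref{thm:main} cannot be replaced by an absolute constant. Take $q=r=1+\sqrt2$ and write $q^m=a_m+b_m\sqrt2$ with $a_m,b_m\in\N$. Given $k\in\N$, let $\cO=\Z[1/(b_1\cdots b_k)]$. Then $\cO[q^m]=\cO[\sqrt2]$ for all $m\leq k$. Membership in $\cA\cup\cB\cup\cC$ requires $q^{m-n}$ or $q^{m+n}$ to be rational, and hence $m=n$. So $|\cE|\geq k(k-1)$, while $K=\Q$, $q$ and $r$ stay fixed. Of the ingredients of $d(\cO,q,r)$, the rank is therefore the only one that is needed, and it cannot be dropped.

\subsection{Effectiveness}
Theorem~\ref{thm:ESS} bounds the number of solutions but not their size. Our argument, like the one in \cite{Nguyen}, therefore gives no upper bound for the exponents $m$ and $n$ occurring in $\cE$. Such a bound is asked for in \cite[Section~6]{Nguyen}.

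\end{document}
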